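\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

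\title{Alexander--Spanier cocycles as cyclic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorokhovsky and Moscovici extended the Helton--Howe trace formula to
Alexander--Spanier cocycles of every degree on an arbitrary closed manifold.
We derive their formulas, in both parities, directly from the Atiyah--Singer
formula for the Fredholm index. An antisymmetric Alexander--Spanier cocycle is
itself a cycle in the $(b,B)$-complex of $C^\infty(M)$, modulo chains vanishing
to high order on the diagonal. On such cycles the operator trace defines a linear
functional, which gives a Helton--Howe trace on a cocycle and a Fredholm index on
a Chern character. The proof does not use the localized index theorem of Connes
and Moscovici, heat kernels, regularized traces or suspension.
\end{abstract}

\maketitle

\section{Introduction}

Helton and Howe~\cite{HH} found that the antisymmetrized product of $2q$ Toeplitz
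operators on the sphere $S^{2q-1}$ is of trace class, and that its trace is a
multiple of $\int f_0\,df_1\cdots df_{2q-1}$. Connes~\cite[Part I, \S7]{Connes}
recognized this trace form as the antisymmetrization of his Chern character in
$K$-homology. Gorokhovsky and Moscovici~\cite[Theorems 3.1 and 3.2]{GM} then showed
that a formula of the same kind holds on every closed manifold $M$ and in every
degree, provided that the functions $f_j$ are assembled into an Alexander--Spanier
cocycle. In odd degrees the operators are $PfP$, for a pseudodifferential projection
$P$. In even degrees they are $f-D^{-1}fD$, for an invertible elliptic operator $D$.

The proof in~\cite{GM} has several stages. A zeta-regularized trace converts
Alexander--Spanier cocycles into cyclic cocycles on the algebra of complete symbols.
A relative Chern character identifies the resulting pairing with the localized
index of Connes and Moscovici, with an additional suspension argument in the odd
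case. The localized index is then evaluated by \cite[Theorem 3.9]{CM} and by its
odd counterpart, obtained with the methods of Moscovici and Wu~\cite{MW}. Both
evaluations rest on Getzler's asymptotic calculus. The localized index theorem can
also be reached through deformation quantization~\cite{PPT}, and quantization gives
another proof of the Helton--Howe formula on the ball~\cite{TWZ}.

The aim of this paper is to prove the two theorems, restated below as
Theorems~\ref{even} and~\ref{odd}, without any higher index theorem. We regard
an antisymmetric cocycle $\phi$ of degree $k$ as a \emph{chain} over $C^\infty(M)$.
Then $b\phi=0$ and $B\phi=(k+1)\delta\phi$, so $\phi$ is a cycle modulo chains that
vanish to high order on the diagonal. The latter chains give trace class operators
in every degree. Applying the trace to the boundary of a cycle therefore yields a
linear functional on the homology of the quotient complex, which is the de Rham
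cohomology of $M$. In \S\ref{analytic} we evaluate this functional twice: on $\phi$
it gives the trace to be computed, and on a Chern character it gives a Fredholm
index. Chern characters span the cohomology, and the theorems follow
(\S\ref{formulas}). The argument does not require $\phi$ to be decomposable, and it
applies without change to arbitrary antisymmetric cochains of top degree. The
formula for the higher index pairing, from which~\cite{GM} deduces the trace
formulas, becomes a corollary.

The only index theorem used is the classical one of Atiyah and Singer~\cite{AS}.
Some such input is necessary: by \S\ref{analytic}, which does not depend on it, the
trace formulas imply the Atiyah--Singer formula for all twists of $D$ and $P$.

The tools are old. Lemma~\ref{jets} is a finite jet version of Connes' computation
of the cyclic homology of $C^\infty(M)$ \cite[Part II]{Connes}, in the spirit of
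Teleman's localization at the diagonal~\cite{T1}. The algebra in Lemma~\ref{cocycle}
and the evaluation on Chern characters are Connes' computations for the character
of a Fredholm module \cite[Part I]{Connes}. We include the proofs, since we work
below the degree of summability. Teleman~\cite{T2} has advocated reading the cocycle
in the localized index theorem as the Chern character of a twisting bundle, and
Nistor~\cite{Nistor} used the boundary map in cyclic cohomology to prove the higher
index theorem for coverings. Our contribution is to place cocycles and Chern
characters in one complex, on which a single ordinary trace evaluates both.

\section{The analytic index of a cycle}\label{analytic}

\subsection{Traces of negligible cochains}

Let $M$ be a closed manifold of dimension $m\geq1$ and let $C^n=C^\infty(M^{n+1})$.
This space is the completed projective tensor product of $n+1$ copies of
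$C^\infty(M)$. Hence a continuous multilinear expression in $f_0,\dots,f_n$ can be
evaluated on any $c\in C^n$, and identities between such expressions need only be
checked on elementary tensors. An example is
\[
\lambda(f_0\otimes\dots\otimes f_n)=f_0\,df_1\cdots df_n\in\Omega^n(M).
\]
The Alexander--Spanier coboundary is
\[
\delta c(x_0,\dots,x_{n+1})=\sum_j(-1)^jc(x_0,\dots,\widehat{x_j},\dots,x_{n+1}).
\]

\begin{defn}
A function $c\in C^n$ is \emph{negligible} if all its derivatives of order
$\le m+1$ vanish on the diagonal $\{(x,\dots,x)\}$. A \emph{cocycle} is a totally
antisymmetric $\phi\in C^k$ such that $\delta\phi$ is negligible.
\end{defn}

This includes the cocycles of~\cite{GM}, which are finite sums of elementary
tensors with $\delta\phi=0$ near the diagonal.

Let $H$ be a finite direct sum of Sobolev spaces $H^s(M)$. Let $\cA$ be the algebra
of bounded operators on $H$ whose $j$-fold iterated commutators with smooth
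functions lie in the Schatten class $\cL_{(m+1)/j}$ for $1\le j\le m+1$. It contains
every matrix of pseudodifferential operators whose entries from $H^s$ to $H^t$ have
order $\le s-t$. Indeed, each commutator lowers the order by one, and the inclusion
$H^{t+j}\to H^t$ lies in $\cL_p$ for $p>m/j$. By a \emph{word} we mean a product
$W(f_0,\dots,f_n)$ in which each $f_j$ occurs exactly once and the other factors are
fixed elements of $\cA$.

\begin{lemma}\label{trace}
If $c$ is negligible and $W$ is a word, then $W(c)$ is of trace class. Its trace
does not change when the factors of $W$ are cyclically permuted.
\end{lemma}

\begin{proof}
After renumbering, $W=A_0f_0A_1\cdots A_nf_nA_{n+1}$. Embed $M$ in a Euclidean
space and let $y$ run over the coordinate functions. The ideal $I\subset C^n$ of
the diagonal is generated by the differences $y(x_j)-y(x_{j-1})$, and by Taylor's
formula the negligible functions form $I^{m+2}$. Multiplying the argument of $W$ by
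$y(x_j)-y(x_{j-1})$ has the effect of replacing $A_j$ by $[A_j,y]$. After $m+1$ such
replacements, H\"older's inequality shows that the word is a continuous multilinear
map into $\cL_1$. Thus $W(I^{m+1})\subset\cL_1$.

It follows that a last factor belonging to $\cA$ can be moved to the front under
the trace. Suppose now that $W=W_0f_n$, and put $\widehat W=f_{n+1}W_0f_n$. The
values of $W_0f_n$ and $f_nW_0$ on $c$ differ by $\widehat W(c')$, where
\[
c'=c(x_0,\dots,x_{n-1},x_n)-c(x_0,\dots,x_{n-1},x_{n+1}).
\]
Write $c$ as a sum of products of $m+2$ elements of $I$, and change $x_n$ into
$x_{n+1}$ in one factor at a time. This gives
$c'=\sum_y\bigl(y(x_n)-y(x_{n+1})\bigr)h_y$, with $h_y$ in the $(m+1)$-st power of
the ideal of the diagonal of $M^{n+2}$. Each $\widehat W(h_y)$ is of trace class,
so $\widehat W(c')=\sum_y[\widehat W(h_y),y]$ has trace zero.
\end{proof}

\subsection{Cyclic homology modulo negligible chains}

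Let $\bar C_n$ be the quotient of $C^n$ by the span of the functions that are
independent of some $x_j$ with $j\ge1$. Then $\bar C=\bigoplus_n\bar C_n$ is the
normalized cyclic complex of $C^\infty(M)$, with the differentials
\begin{align*}
b(f_0\otimes\dots\otimes f_n)&=\sum_{j=0}^{n-1}(-1)^j
 f_0\otimes\dots\otimes f_jf_{j+1}\otimes\dots\otimes f_n\\
&\qquad+(-1)^nf_nf_0\otimes f_1\otimes\dots\otimes f_{n-1},\\
B(f_0\otimes\dots\otimes f_n)&=\sum_{j=0}^n(-1)^{nj}\,
 1\otimes f_j\otimes\dots\otimes f_n\otimes f_0\otimes\dots\otimes f_{j-1}.
\end{align*}
They satisfy $(b+B)^2=0$ and preserve the image $\cN\subset\bar C$ of the negligible
functions. Put $\mu=\lambda/n!$ on $\bar C_n$. Then $\mu b=0$, $\mu B=d\mu$ and
$\mu(\cN)=0$.

\begin{lemma}\label{jets}
One has $\cN_n=\bar C_n$ for $n>m+1$. The map $\mu$ identifies the homology of the
$\Z/2$-graded complex $(\bar C/\cN,\,b+B)$ with $H^{ev|odd}(M,\C)$.
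\end{lemma}

\begin{proof}
Fix a Riemannian metric. To $c\in C^n$ and $x\in M$ assign the Taylor polynomial of
degree $m+1$ at the origin of
\[
(v_1,\dots,v_n)\mapsto c(x,\exp_xv_1,\dots,\exp_xv_n).
\]
With $V=T^*M\otimes\C$, this identifies $\bar C_n/\cN_n$ with the sections of the
part of $(\Sym V/\C)^{\otimes n}$ of polynomial degree $\le m+1$. That part is zero
for $n>m+1$.

In these coordinates $b$ is the alternating sum of the restrictions to $v_1=0$, to
$v_j=v_{j+1}$ and to $v_n=0$. So $b$ acts fibrewise, preserves the polynomial degree,
and is the differential of the normalized bar complex computing
$\Tor^{\Sym V_x}_n(\C,\C)$. By the Koszul resolution this group is $\Lambda^nV_x$. It
lies in polynomial degree $n$, where it is represented by the antisymmetric tensors
in $V_x^{\otimes n}$, and it vanishes for $n>m$. Hence $\mu$ is fibrewise a surjective
quasi-isomorphism onto $(\Lambda^\bullet V,0)$. Its kernel is an exact complex of
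vector bundles, so the kernel $K$ of $\mu\colon\bar C/\cN\to\Omega^\bullet(M)$ is
$b$-acyclic.

It remains to see that $K$ is also $(b+B)$-acyclic. The lowest component of a
$(b+B)$-cycle in $K$ is a $b$-cycle, hence equals $bw$ with $w\in K$. Subtracting
$(b+B)w$ raises the lowest degree, and the process stops because $K_n=0$ for
$n>m+1$.
\end{proof}

From now on a \emph{cycle} is a chain $z\in\bar C$ with $(b+B)z\in\cN$. We need two
kinds of cycles. First, let $\phi\in C^k$ be a cocycle. In $\bar C$ one has
\begin{equation}\label{key}
b\phi=0,\qquad B\phi=(k+1)\,1\otimes\phi=(k+1)\,\delta\phi\in\cN .
\end{equation}
The first two equalities follow from antisymmetry. The third holds because every
term of $\delta\phi$ but the first omits some $x_j$ with $j\ge1$. So $\phi$ is a cycle.

Second, let $e$ be an idempotent matrix and $g$ an invertible matrix over
$C^\infty(M)$. Their cyclic Chern characters have the components $\Ch_0e=\tr e$ and,
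for $q\geq1$,
\begin{align*}
\Ch_{2q}e&=(-1)^q\frac{(2q)!}{q!}\,\tr\bigl((e-\tfrac12)\otimes e^{\otimes2q}\bigr),\\
\Ch_{2q-1}g&=(-1)^{q-1}(q-1)!\,\tr\bigl((g^{-1}\otimes g)^{\otimes q}\bigr).
\end{align*}
These satisfy $b\Ch_{n+2}+B\Ch_n=0$ and $b\Ch_1=0$ (see \cite{GS,Getzler}). Truncated
in any degree $n>m+1$ of the appropriate parity, they are cycles, which we denote by
$\Ch e$ and $\Ch g$. For both kinds of cycles, $(b+B)z=Bz_n$, where $z_n$ is the top
component.

\subsection{The index functional}

We treat two cases together. Pseudodifferential operators are classical and act on
$\C^N$-valued functions.
\begin{itemize}
\item[(even)] $D$ is an invertible elliptic operator of any order $r$. We put
\[
H=L^2(M)^N\oplus H^{-r}(M)^N,\quad
F=\begin{bmatrix}0&D^{-1}\\D&0\end{bmatrix},\quad
\gamma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad\epsilon=0.
\]
\item[(odd)] $P=P^2$ is an operator of order $0$. We put
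\[
H=L^2(M)^N,\quad F=2P-1,\quad\gamma=1,\quad\epsilon=1.
\]
\end{itemize}
In both cases $F,\gamma\in\cA$ and $F^2=1$. Write $\partial f=[F,f]$, and define
$\rho$ on $\bar C$ and $\psi$ on $\cN$ by
\[
\rho(f_0\otimes\dots\otimes f_n)=f_0\,\partial f_1\cdots\partial f_n,
\qquad\psi(c)=\Tr\bigl(\gamma F\rho(c)\bigr).
\]
The trace exists by Lemma~\ref{trace}.

\begin{lemma}\label{cocycle}
If $c\in\cN_n$ and $n\equiv\epsilon\pmod 2$, then
\[
\psi(Bc)=(n+1)\,\psi(1\otimes c),\qquad\psi(bc)=-\tfrac12\,\psi(1\otimes c).
\]
\end{lemma}

\begin{proof}
Since $\cN_0=0$, we may assume $n\ge1$. All expressions below are evaluated on a
negligible representative of $c$, so Lemma~\ref{trace} allows cyclic permutations.
We have $F\,\partial f=-\partial f\,F$ and $\gamma F=(-1)^{n+1}F\gamma$. Therefore
$\partial f\,\gamma F=(-1)^n\gamma F\,\partial f$, and the $n+1$ terms of $\psi(Bc)$
are equal. This is the first identity.

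Put $\omega=f_0\,\partial f_1\cdots\partial f_{n-1}$. The Leibniz rule gives
$\rho(bc)=(-1)^{n-1}[\omega,f_n]$, so
\[
\psi(bc)=(-1)^n\Tr(\gamma\,\partial f_n\,\omega)=-\Tr\bigl(\gamma\rho(c)\bigr).
\]
On the other hand $\rho(1\otimes c)=F\rho(c)-(-1)^n\rho(c)F$, which gives
$\psi(1\otimes c)=2\Tr\bigl(\gamma\rho(c)\bigr)$.
\end{proof}

Let $\Theta$ be the functional on $\cN$ which equals $w_n\psi$ on $\cN_n$, where
\[
w_{2q}=\frac1{2\cdot4^q\,q!},\qquad w_{2q+1}=\frac{q!}{2\,(2q+1)!}.
\]
These weights satisfy $w_{n-1}=2(n+1)w_{n+1}$.

\begin{defn}
The \emph{index} of a cycle $z$ of parity $\epsilon$ is
$\Ind z=\Theta\bigl((b+B)z\bigr)$.
\end{defn}

The index clearly vanishes on boundaries, and by Lemma~\ref{cocycle} it vanishes on
$\cN$. So by Lemma~\ref{jets}, \emph{$\Ind z$ depends only on the de Rham class of
$\mu(z)$}. If $z$ is a cocycle or a truncated Chern character, with top component
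$z_n$, then
\begin{equation}\label{top}
\Ind z=w_{n+1}\psi(Bz_n)=(n+1)w_{n+1}\,\psi(1\otimes z_n).
\end{equation}
Here we use \eqref{key} for a cocycle, and Lemma~\ref{cocycle} for a Chern character.
In both cases $1\otimes z_n\in\cN$.

To recognize Fredholm indices we use Calder\'on's formula
\cite[Proposition 19.1.14]{Hor}: for bounded operators $A$, $A'$ between two Hilbert
spaces,
\begin{equation}\label{calderon}
\ind A=\Tr(1-A'A)^q-\Tr(1-AA')^q
\end{equation}
whenever both powers are of trace class.

\subsection{Values of the index -- the even case}

Put $S_f=f-D^{-1}fD$ and $S(f_0\otimes\dots\otimes f_n)=S_{f_0}\cdots S_{f_n}$. When a
matrix of functions is present, $D$ and $P$ stand for $D\otimes1$ and $P\otimes1$.

\begin{prop}\label{values-even}
For a cocycle $\phi\in C^{2q}$ the operator $S(\phi)$ is of trace class, and
\[
\Ind\phi=(-1)^q\frac{q!}{(2q)!}\Tr S(\phi).
\]
For an idempotent $e$ one has $\Ind(\Ch e)=\ind(eDe\colon eL^2\to eH^{-r})$.
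\end{prop}

\begin{proof}
We have $F\,\partial f=\diag(S_f,-DS_fD^{-1})$. Since $F$ anticommutes with
$\partial f$, it follows that for $c\in C^{2q}$
\[
F\rho(1\otimes c)=(-1)^q\diag\bigl(S(c),-DS(c)D^{-1}\bigr).
\]
Thus $S(c)$ is of trace class if $1\otimes c\in\cN$, and \eqref{top} reads
$\Ind z=(-1)^q\frac{q!}{(2q)!}\Tr S(z_{2q})$. This proves the first assertion.

For the second, take $2q>m+1$ and put $e'=D^{-1}eD$. The operator $(e-e')^2$ commutes
with $e$ and $e'$, and its $q$-th power is of trace class. Hence
\[
\Ind(\Ch e)=\Tr(e-e')^{2q+1}=\Tr(e-ee'e)^q-\Tr(e'-e'ee')^q .
\]
By \eqref{calderon} this is the index of $e'e\colon eL^2\to e'L^2$. Composing with the
isomorphism $D\colon e'L^2\to eH^{-r}$ gives $eDe$.
\end{proof}

\subsection{Values of the index -- the odd case}

Put $T_f=PfP$ and $T(f_0\otimes\dots\otimes f_n)=T_{f_0}\cdots T_{f_n}$.

\begin{prop}\label{values-odd}
For a cocycle $\phi\in C^{2q-1}$ the operator $T(\phi)$ is of trace class, and
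\[
\Ind\phi=\frac2{(q-1)!}\Tr T(\phi).
\]
For an invertible $g$ one has $\Ind(\Ch g)=-\ind(T_g\colon PL^2\to PL^2)$.
\end{prop}

\begin{proof}
Let $R(f_0\otimes\dots\otimes f_{2q-1})=[P,f_0]\cdots[P,f_{2q-1}]$, so that
$R(c)=4^{-q}\rho(1\otimes c)$. Then \eqref{top} reads
\[
\Ind z=\frac1{(q-1)!}\Tr\bigl((2P-1)R(z_{2q-1})\bigr).
\]
We use the identities
\begin{equation}\label{semi}
(1-P)[P,f]=[P,f]P,\qquad P[P,f][P,h]=T_fT_h-T_{fh}.
\end{equation}
The terms $T_{fh}$ are symmetric in $f$ and $h$, so they contribute nothing on $\phi$.
Hence $T(\phi)=PR(\phi)$, which is of trace class. Moving the last commutator of $R$
to the front changes the sign of $R(\phi)$, by antisymmetry. It preserves the trace,
by Lemma~\ref{trace} applied to the representative $\delta\phi$ of $1\otimes\phi$. So
$\Tr R(\phi)=0$, and the first assertion follows.

For the second, take $2q-1>m+1$ and put $X=[P,g^{-1}]$, $Y=[P,g]$. By \eqref{semi}
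and \eqref{calderon},
\[
\Tr\bigl((2P-1)(XY)^q\bigr)=\Tr P(XY)^q-\Tr P(YX)^q=(-1)^q\ind T_g,
\]
and $\Ind(\Ch g)$ is $(-1)^{q-1}$ times this number.
\end{proof}

\section{Cohomological formulas for the traces}\label{formulas}

We normalize the de Rham Chern characters of idempotent and invertible matrices by
\begin{equation}\label{chern}
\begin{split}
\ch e&=\sum_{q\ge0}\frac{(-1)^q}{(2\pi i)^q\,q!}\tr e(de)^{2q}
 =\sum_{q\ge0}\frac{\mu(\Ch_{2q}e)}{(2\pi i)^q},\\
\ch g&=-\sum_{q\ge1}\frac{(q-1)!}{(2\pi i)^q(2q-1)!}\tr(g^{-1}dg)^{2q-1}
 =-\sum_{q\ge1}\frac{\mu(\Ch_{2q-1}g)}{(2\pi i)^q}.
\end{split}
\end{equation}
By~\cite{AH}, their classes span $H^{ev}(M,\C)$ and $H^{odd}(M,\C)$ respectively, and
they are multiplicative: $\ch\bigl(g\otimes e+1\otimes(1-e)\bigr)$ is cohomologous to
$\ch g\wedge\ch e$.

Orient the cosphere bundle $\pi\colon S^*M\to M$ by $\alpha\wedge(d\alpha)^{m-1}$, where
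$\alpha=\sum\xi_j\,dx_j$. For an idempotent or invertible matrix function $a$ on
$S^*M$ and a closed form $\omega$ on $M$, put
\[
\cI_a(\omega)=\int_{S^*M}\ch a\wedge\pi^*\bigl(\Td(TM\otimes\C)\wedge\omega\bigr).
\]
After integration along the fibres this is
$\int_M\pi_*(\ch a)\wedge\Td(TM\otimes\C)\wedge\omega$. The Atiyah--Singer
theorem~\cite{AS} states that an elliptic operator $A$ from a vector bundle to itself
has
\begin{equation}\label{AS}
\ind A=\cI_a(1),
\end{equation}
where $a$ is the principal symbol $\sigma_{pr}(A)$, extended by the identity on a
complementary bundle. (For the sign, compare \cite[Theorem 19.3.1]{Hor}.)

Now let $a=\sigma_{pr}(D)$ in the even case and $a=\sigma_{pr}(P)$ in the odd case. The
operators $eDe$ and $T_g+1-P$ have the extended symbols $a\otimes e+1\otimes(1-e)$ and
$a\otimes g+(1-a)\otimes1$. So \eqref{AS} gives
\[
\ind(eDe)=\cI_a(\ch e),\qquad\ind T_g=\cI_a(\ch g).
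\]
By \eqref{chern} and Propositions~\ref{values-even} and~\ref{values-odd}, this says that
\begin{equation}\label{main}
\Ind z=\sum_q(2\pi i)^{-q}\,\cI_a\bigl(\mu(z_{2q-\epsilon})\bigr)
\end{equation}
whenever $z$ is a truncated Chern character of parity $\epsilon$. Both sides are linear
functions of the de Rham class of $\mu(z)$, and the classes of these particular cycles
span the cohomology of parity $\epsilon$. Hence \eqref{main} holds for every cycle of
that parity. Taking for $z$ a cocycle $\phi$, and using the two propositions once more,
we obtain the theorems of Gorokhovsky and Moscovici.

\begin{thm}\label{even}
Let $D$ be an invertible elliptic $N\times N$ system of pseudodifferential operators
on $M$, of any order, and let $S_f=f-D^{-1}fD$. For every cocycle $\phi\in C^{2q}$ the
operator $S(\phi)$ is of trace class, and
\[
\Tr S(\phi)=\frac{(-1)^q}{(2\pi i)^q\,q!}
\int_M\pi_*\bigl(\ch\sigma_{pr}(D)\bigr)\wedge\Td(TM\otimes\C)\wedge\lambda(\phi).
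\]
\end{thm}

\begin{thm}\label{odd}
Let $P$ be an idempotent pseudodifferential operator of order $0$ on $M$, for instance
the positive spectral projection of a selfadjoint elliptic operator, and let $T_f=PfP$.
For every cocycle $\phi\in C^{2q-1}$ the operator $T(\phi)$ is of trace class, and
\[
\Tr T(\phi)=\frac{q!}{(2\pi i)^q\,(2q)!}
\int_M\pi_*\bigl(\ch\sigma_{pr}(P)\bigr)\wedge\Td(TM\otimes\C)\wedge\lambda(\phi).
\]
\end{thm}

In Theorem~\ref{odd} the operator $P$ may act on any vector bundle, since it can be
extended by zero on a complement.

\begin{remark}
The factor $(-1)^q$ in Theorem~\ref{even} does not appear in \cite[Theorem 3.1]{GM}.
It depends on conventions which are not fixed there. The class $\Td(TM\otimes\C)$ lives
in degrees divisible by $4$, so replacing $2\pi i$ by $-2\pi i$ in the definition of
$\ch\sigma_{pr}(D)$ multiplies the integral by $(-1)^{m-q}$. The remaining sign $(-1)^m$
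can be absorbed in the orientation of $S^*M$.
\end{remark}

In degrees $k\ge m$ every antisymmetric $\phi\in C^k$ is a cocycle. Indeed, at a point
of the diagonal the Taylor series of $\delta\phi$ is a sum of exterior products of
$k+2$ distinct monomials in $m$ variables. Only one monomial has degree $0$ and only
$m$ have degree $1$, so each product has degree at least $m+2$. In particular we may
take $\phi=\sum_\nu\sgn(\nu)f_{\nu(0)}\otimes\dots\otimes f_{\nu(k)}$, for which
$\lambda(\phi)=(k+1)!\,f_0\,df_1\cdots df_k$ up to an exact form. With the notation
\[
[A_0,\dots,A_k]=\sum_\nu\sgn(\nu)\,A_{\nu(0)}\cdots A_{\nu(k)},
\]
this gives the extensions of the Helton--Howe formula in
\cite[Corollaries 3.3 and 3.4]{GM}.

\begin{cor}
Let $M$ be connected and oriented, and let $\kappa$ be the degree zero component of
$\pi_*(\ch\sigma_{pr}(D))$, respectively $\pi_*(\ch\sigma_{pr}(P))$. For all
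$f_0,\dots,f_m\in C^\infty(M)$,
\begin{align*}
\Tr[S_{f_0},\dots,S_{f_m}]&=(-1)^q\kappa\,\frac{(2q+1)!}{(2\pi i)^q\,q!}
 \int_Mf_0\,df_1\cdots df_m&&\text{if }m=2q,\\
\Tr[T_{f_0},\dots,T_{f_m}]&=\kappa\,\frac{q!}{(2\pi i)^q}
 \int_Mf_0\,df_1\cdots df_m&&\text{if }m=2q-1.
\end{align*}
On a connected nonorientable $M$ these traces vanish. On any $M$, and for $k>m$, one has
$\Tr[S_{f_0},\dots,S_{f_k}]=0$ if $k$ is even and $\Tr[T_{f_0},\dots,T_{f_k}]=0$ if $k$
is odd.
\end{cor}

We close by deducing the formula for the higher index pairing of~\cite{GM}. Nothing
above depends on this part. Let $\Psi^0$ be the algebra of scalar operators of order
$0$, let $\cJ$ be its ideal of trace class operators, and put $\cS^0=\Psi^0/\cJ$. For
antisymmetric $c\in C^n$ and $A_j\in\Psi^0$, let $W_c(A_0,\dots,A_n)$ be the value on $c$
of the word $A_0f_0\cdots A_nf_n$. It vanishes if $A_j=1$ for some $j\ge1$. Its trace
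$\Tr_c$ exists, and cyclic permutations are allowed, if $c$ is negligible or if some
$A_j$ lies in $\cJ$. In either case $\Tr_c$ also vanishes when $A_0=1$ and $n\geq1$, and
\begin{equation}\label{bB}
\Tr_c\circ\,b=\Tr_{\delta c},\qquad\Tr_c\circ\,B=0 .
\end{equation}
Let $\phi$ be antisymmetric, with $\delta\phi=0$ near the diagonal. For an invertible or
idempotent matrix $u$ over $\cS^0$, lift the untruncated character $\Ch u$ to a chain
$z$ over $\Psi^0$, and put
\[
\ind_\phi(u)=\Tr_{\delta\phi}(z)-\Tr_\phi\bigl((b+B)z\bigr).
\]
By \eqref{bB} this does not depend on the lift, and it vanishes if $\phi=\delta\eta$
with $\eta$ antisymmetric. It is the pairing $\chi_\phi(\ch u)$ of \cite[\S2.1]{GM},
because the regularized trace used there extends the operator trace.

\begin{cor}
Let $M$ be connected. If $u$ is invertible and $\phi$ has degree $2q$, or if $u$ is
idempotent and $\phi$ has degree $2q-1$, then
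\[
\ind_\phi(u)=\frac{(-1)^q}{(2\pi i)^q}
\int_M\pi_*\bigl(\ch\sigma_{pr}(u)\bigr)\wedge\Td(TM\otimes\C)\wedge\lambda(\phi).
\]
\end{cor}

\begin{proof}
An idempotent $u$ lifts to an idempotent $P$, namely a Riesz projection of any lift.
Take $z=\Ch P$. The first $2q$ terms of $W_{\delta\phi}(P,\dots,P)$ cancel in pairs and
the last is $T(\phi)$. So $\ind_\phi(u)=(-1)^q\frac{(2q)!}{q!}\Tr T(\phi)$, and
Theorem~\ref{odd} applies.

An invertible $u$ of Fredholm index zero lifts to an invertible $D$. Take $z=\Ch D$ and
write $f'=D^{-1}fD$. By antisymmetry, only words in which primed and unprimed letters
alternate survive on $\phi$. Hence both $W_{\delta\phi}(D^{-1},D,\dots,D^{-1},D)$ and
$(-1)^qS(\phi)$ equal the value on $\phi$ of
\[
f_0f_1'f_2\cdots f_{2q}-f_0'f_1f_2'\cdots f_{2q}'.
\]
So $\ind_\phi(u)=q!\Tr S(\phi)$, and Theorem~\ref{even} applies.

Finally, let $u$ be invertible of arbitrary index. For $q=0$ the function $\phi$ is
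constant and the claim is \eqref{AS}. For $q\geq1$, fix $x\in M$ and subtract from $\phi$
the coboundary of $\phi(x,\cdot)$, which changes neither side. The new cocycle is
$\delta\phi(x,\cdot)$, so it vanishes on $U^{2q+1}$ for some neighborhood $U$ of $x$.
Let $\cB\subset\Psi^0$ be spanned by $1$ and the operators with kernel compactly
supported in $U\times U$. Then $W_\phi$ and $W_{\delta\phi}$ vanish on $\cB$: once the
scalar parts of $A_1,\dots,A_n$ are dropped, every $f_j$ is adjacent to an operator
supported in $U\times U$.

Collapse the complement of a small ball in $S^*U$ to get a map $S^*M\to S^{2m-1}$, and
compose it with a based map $S^{2m-1}\to GL_L(\C)$, with $L$ large. The result is the
principal symbol of an elliptic matrix over $\cB$ which has a parametrix over $\cB$.
By Bott periodicity and \eqref{AS}, its index can be any integer. Both sides of the
formula vanish on its class $u'\in GL_L(\cS^0)$, the right side because
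$\lambda(\phi)=0$ on $U$. Both sides are additive, so we may replace $u$ by a sum
$u\oplus u'$ of index zero.
\end{proof}

\end{document}
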